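\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\M{\mathcal{M}}
\def\O{\mathcal{O}}
\def\ge{\geqslant}
\def\le{\leqslant}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bir}{Bir}

\title{ELLIPTIC FIBRATIONS ON NODAL QUARTIC THREEFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every elliptic fibration on a smooth quartic threefold is known to be a
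projection from a line. We classify elliptic fibrations on an arbitrary
factorial nodal quartic threefold $X$ up to birational selfmaps, with no
assumption on the number or the position of the nodes. Each of them is defined
by a plane $\Pi$ and a Kodaira fiber supported on the preimage of the curve
$X\cap\Pi$ in the K3 surface obtained from a general hyperplane section through
$\Pi$. Some of these fibrations are not equivalent to projections.
\end{abstract}

\maketitle

\section{Introduction}

A birationally rigid Fano variety has no fibrations with fibers of negative
Kodaira dimension. The next problem about such a variety is to find its
fibrations with fibers of Kodaira dimension zero, and first of all the elliptic
ones. The prototype is the theorem that every elliptic pencil on the plane is
Cremona equivalent to a Halphen pencil (see~\cite{Do}).

By an \emph{elliptic fibration} on a threefold $X$ we mean a dominant rational
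map $\rho\colon X\dasharrow B$ to a surface whose general fiber is an irreducible
curve of geometric genus one. We identify fibrations that define the same
subfield of $\C(X)$. Two fibrations are \emph{equivalent} if they differ by an
element of $\Bir(X)$.

\begin{theorem}[{Cheltsov, see~\cite{Ch05}}]\label{theorem:smooth}
Every elliptic fibration on a smooth quartic threefold is a projection from a
line contained in it.
\end{theorem}

Elliptic fibrations have also been classified on general weighted Fano
hypersurfaces of index one (see~\cite{Ry} and~\cite{Ch07}) and on all factorial
nodal sextic double solids (see~\cite[Theorem~C]{CP}). For nodal quartics the
starting point is available.

\begin{theorem}[{see~\cite[Theorem~2]{Me} and~\cite[\S7]{Sh}}]
\label{theorem:Mella}
A factorial nodal quartic threefold $X$ is birationally rigid, i.\,e. every Mori
fiber space birational to $X$ is isomorphic to $X$.
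\end{theorem}

However, as far as we know, elliptic fibrations on singular quartics were
classified only for a general quartic with one node (see~\cite{Ch03}). It turns
out that projections from lines do not suffice in general, and that the answer
should be stated in terms of planes.

Let $X$ be a factorial nodal quartic and $\Pi\subset\P^4$ a plane. The hyperplane
sections through $\Pi$ form a pencil with a parameter $\lambda$. Its generic
member has Du Val singularities (see Lemma~\ref{lemma:section}). Let $S_\Pi$ be
the minimal resolution of this member over $\overline{\C(\lambda)}$. It is a K3
surface. Let $\Omega_\Pi$ be the pull-back to $S_\Pi$ of the plane quartic
curve $X\cap\Pi$.

\begin{definition}\label{definition:Kodaira}
A \emph{Kodaira divisor of $\Pi$} is an effective divisor $\Theta\neq0$ supported
on $\Omega_\Pi$ such that
\begin{enumerate}
\item $\Theta$ is connected, has coprime coefficients, and has zero intersection
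with each of its components;
\item the class of $\Theta$ is invariant under the Galois group of $\C(\lambda)$.
\end{enumerate}
\end{definition}

Thus $\Theta$ is either an irreducible curve of arithmetic genus one, or a
configuration of $(-2)$-curves forming an affine Dynkin diagram. The system
$|\Theta|$ is an elliptic pencil on $S_\Pi$. The corresponding morphism is
defined over $\C(\lambda)$, so it gives an elliptic fibration $\rho_{\Pi,\Theta}$
on $X$. The main result of this paper is that there are no other ones.

\begin{theorem}\label{theorem:main}
Let $X$ be a factorial nodal quartic threefold. Then every elliptic fibration
on $X$ is equivalent to $\rho_{\Pi,\Theta}$ for some plane $\Pi$ and some Kodaira
divisor $\Theta$ of $\Pi$.
\end{theorem}

In particular, every elliptic fibration on $X$ factors a pencil of K3 surfaces.
A plane has finitely many Kodaira divisors, and they are read off from the curve
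$X\cap\Pi$ and the nodes lying on it. Projections from lines are among the
fibrations $\rho_{\Pi,\Theta}$, but they do not exhaust them.

\begin{proposition}\label{proposition:new}
There is a factorial quartic threefold with four nodes that has an elliptic
fibration not equivalent to any projection from a line.
\end{proposition}

\begin{remark}
The reduction to centers of canonical singularities is the one used
in~\cite{Ch05}, \cite{Ry} and~\cite{CP}. Restricting a linear system to a general
hyperplane section through a plane and using negative semidefiniteness of a
configuration of curves is a technique of Shramov~\cite[\S8]{Sh}, who applied it
to simultaneous non-canonical centers; see also~\cite{Me}. Our
Lemma~\ref{lemma:plane} is a version of it for canonical pairs. The remaining work
is to show that the relevant centers do lie in a plane. We use
Theorem~\ref{theorem:Mella} as stated, and need no description of $\Bir(X)$.
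\end{remark}

The paper is organized as follows. Sections~\ref{section:notation}
and~\ref{section:preliminaries} fix the notation and reduce
Theorem~\ref{theorem:main} to a question about a canonical pair.
Section~\ref{section:auxiliary} collects facts about surfaces in $X$.
Section~\ref{section:examples} gives examples and proves
Proposition~\ref{proposition:new}. Centers contained in a plane are treated in
section~\ref{section:plane}, nodes and lines in section~\ref{section:nodes},
twisted cubics in section~\ref{section:cubic}, and lines with three nodes in
section~\ref{section:special}. Theorem~\ref{theorem:main} is proved in
section~\ref{section:proof}.

\section{Notation and conventions}\label{section:notation}

We work over $\C$. Throughout, $X=\{F=0\}\subset\P^4$ is a factorial nodal quartic
and $H=-K_X$ is the hyperplane class. The class group of $X$ is generated by $H$,
so all hyperplane sections are reduced and irreducible.

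Valuations are divisorial and exceptional over $X$, and $a(v)$ denotes the
discrepancy of $v$. For a curve $\Gamma$ we write $\ord_\Gamma$ for the order of
vanishing along $\Gamma$. For a node $P$ we write $\ord_P$ for the order along the
exceptional quadric of the blow-up of $P$. Both have discrepancy $1$. We say that
$v$ \emph{lies in a plane} $\Pi$ if $v(G)\ge a(v)$ for every hyperplane section $G$
through $\Pi$.

The partial derivatives of $F$ restrict to cubic forms on a line $L\subset X$.
Their common zeros are the nodes on $L$, and these zeros are simple. We call $L$
\emph{special} if it contains three nodes. In this case there are coordinates
$(x:y:t:u:w)$ such that $L=\{x=y=t=0\}$ and
\begin{equation}\label{eq:special}
F=tc+x^2q_1+xyq_2+y^2q_3.
\end{equation}
The hyperplane $T_L=\{t=0\}$ is tangent to $X$ along $L$, and $\ord_L t=2$. The line
$L$ is a multiple component of $X\cap\Pi$ exactly when $L\subset\Pi\subset T_L$. Put
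$c_0(u,w)=c|_L$ and
$$q(x,y;u,w)=x^2q_1|_L+xyq_2|_L+y^2q_3|_L.$$
At each zero of $c_0$ the form $q$ is non-degenerate in $x,y$.

On normal surfaces we use Mumford's intersection numbers. The exceptional curves
over a point of type $A_{\mu-1}$ form a chain $e_1,\ldots,e_{\mu-1}$, and we put
$\theta(e_j)=j(\mu-j)/\mu$. If a smooth rational curve $\Gamma\subset S$ passes
only through smooth points and points of type $A$, then
\begin{equation}\label{eq:adjunction}
\Gamma^2=-2-K_S\cdot\Gamma+\sum\theta(e),
\end{equation}
the sum being over the exceptional curves met by the strict transform of $\Gamma$.

\section{Preliminaries on the method of maximal singularities}
\label{section:preliminaries}

Let $\rho\colon X\dasharrow B$ be an elliptic fibration. Let $\M\subset|nH|$ be the
strict transform of a very ample linear system on $B$, and put $D=\frac1n\M$. When
a divisor is needed, $D$ is represented by general members of $\M$. The effective
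cycle $D^2$ has degree $4$ and contains general fibers of $\rho$.

\begin{lemma}\label{lemma:canonical}
After replacing $\rho$ by an equivalent fibration, the pair $(X,D)$ is canonical.
\end{lemma}
\begin{proof}
Choose $\rho$ in its equivalence class so that $n$ is minimal, and suppose that the
canonical threshold $\kappa$ of $\M$ is less than $1/n$. By~\cite[2.10]{Co95} there
is an extremal divisorial contraction $\pi\colon Y\to X$, with $Y$ terminal and with
exceptional divisor $E$, such that $K_Y+\kappa\M_Y=\pi^*(K_X+\kappa\M)$. This divisor
is not pseudo-effective, and its minimal model program ends with a Mori fiber
space $X'$ (see the proof of~\cite[5.4]{Co95}; this step uses only the mobility
of $\M$). By Theorem~\ref{theorem:Mella} we have $X'\simeq X$.

If $E$ were contracted, the map $X\dasharrow X'$ would be an isomorphism, whereas the
program strictly increases the discrepancy of a contracted divisor. So $E$
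survives on $X'$. Pushing forward the relation $K_Y+\frac1n\M_Y\equiv-\varepsilon E$,
where $\varepsilon>0$, we see that the degree of $\M$ on $X'$ is less than $n$. This
is a contradiction.
\end{proof}

From now on $(X,D)$ is canonical. A valuation $v$ is \emph{crepant} if
$v(D)=a(v)$. A node or a curve is crepant if its valuation $\ord$ is. A divisor on
or over $X$ is \emph{horizontal} if it dominates $B$, and \emph{vertical}
otherwise. We call $\rho$ \emph{planar} if a general hyperplane section through
some plane is vertical.

\begin{lemma}\label{lemma:horizontal}
Every horizontal valuation is crepant. Let $G$ be a hyperplane section such that
$v(G)\ge a(v)$ for all horizontal $v$. Then $G$ is vertical, and $v(G)=a(v)$ for all
horizontal $v$. In particular, if all horizontal valuations lie in one plane, then
$\rho$ is planar.
\end{lemma}
\begin{proof}
Let $\hat X\to X$ be a resolution on which $\rho$ is a morphism, $E_v$ its exceptional
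divisors, and $C$ a general fiber. Both $K_{\hat X}$ and the strict transform of $\M$
have degree $0$ on $C$. Hence
$$\sum\big(a(v)-v(D)\big)E_v\cdot C=0,\qquad H\cdot C=\sum a(v)E_v\cdot C.$$
The first equality gives the first assertion. By the second one, the strict
transform of $G$ has degree $\sum(a(v)-v(G))E_v\cdot C$ on $C$, and this degree is
non-negative.
\end{proof}

\begin{lemma}\label{lemma:centers}
No crepant valuation is centered at a smooth point of $X$. The crepant valuations
centered at a curve $\Gamma$ form a chain $v_1=\ord_\Gamma,v_2,\ldots,v_{b(\Gamma)}$ of
successive blow-ups with $a(v_j)=j$, and
$$\sum_\Gamma b(\Gamma)\deg\Gamma\le3.$$
\end{lemma}
\begin{proof}
If a crepant valuation is centered at a smooth point $p$, then $\mult_pD^2\ge4$ by
the $4n^2$-inequality (see~\cite[\S3]{Co00}). Since $\deg D^2=4$, all components of
$D^2$ are then lines, which is false.

At the generic point of $\Gamma$ the variety $X$ is a regular surface germ, and
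$\mult_\Gamma D\le1$. So a crepant valuation is reached by blowing up points where
$D$ has multiplicity $1$. After each such blow-up $D$ meets the new exceptional curve
with total multiplicity $1$ and is disjoint from the previous ones. Hence the next
point is unique and is defined over $\C(\Gamma)$. The cycle $D^2$ contains $\Gamma$ with
multiplicity at least $b(\Gamma)$, and it also contains general fibers.
\end{proof}

For a line $L$ with $b(L)\ge2$, the valuation $v_2$ is given by a field of planes
containing $L$ and tangent to $X$ at a varying point of $L$. It lies in a plane exactly
when this field is constant.

\section{Auxiliary statements}\label{section:auxiliary}

The following inequality is our basic test. Note that a general member of a linear
system that defines a birational map is horizontal.

\begin{lemma}\label{lemma:test}
Let $S$ be a normal model of a horizontal surface in $X$, and $A$ the mobile part of
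$D|_S$. Let $p_1,\ldots,p_r\in S$ be distinct points, $r\ge0$, and let $c_i\ge0$.
Suppose that for each $i$ one of the following holds:
\begin{itemize}
\item $p_i$ is smooth, $\mult_{p_i}A\ge c_i$, and $\theta_i=1$;
\item $p_i$ is of type $A$, the pull-back of $A$ has coefficient at least $c_i$ along
an exceptional curve $e$ over $p_i$, and $\theta_i=\theta(e)$.
\end{itemize}
Then $A^2>\sum c_i^2/\theta_i$.
\end{lemma}
\begin{proof}
On a resolution write the pull-back of $A$ as $\tilde A+\sum Z_p$, where $\tilde A$ is
mobile and $Z_p$ is exceptional over $p$. Since $S$ dominates $B$, we have
$0<\tilde A^2=A^2+\sum Z_p^2$. Let $e^*$ be the exceptional divisor that has degree $-1$
on $e$ and degree $0$ on the other exceptional curves. Then $(e^*)^2=-\theta_i$ and
$Z_{p_i}\cdot e^*\le-c_i$. So $-Z_{p_i}^2\ge c_i^2/\theta_i$ by the Cauchy--Schwarz
inequality.
\end{proof}

We call $c_i^2/\theta_i$ the \emph{loss} at $p_i$.

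\begin{lemma}[{cf.~\cite[\S4]{Sh}}]\label{lemma:section}
Let $X\cap\Pi=\sum h_i\Gamma_i$, and let $S$ be a general hyperplane section through
$\Pi$.
\begin{enumerate}
\item The singular points of $S$ are the nodes of $X$ in $\Pi$ and possibly some
\emph{moving} points. A moving point lies on one multiple component $\Gamma_i$ and on
no other component. A multiple component that is a non-special line contains a moving
point.
\item A singular point of $S$ is of type $A_{\mu-1}$, where $\mu$ is the multiplicity of
$X\cap\Pi$ at this point. One can number the chain so that the pull-back of
$\Gamma_i$ has coefficient $j\mult(\Gamma_i)/\mu$ along $e_j$.
\item For $i\neq j$ one has $\Gamma_i\cdot\Gamma_j\ge\frac12\deg\Gamma_i\deg\Gamma_j$ on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi=\{x=y=0\}$ and $F=f+xc_1+yc_2$, where $f$ does not involve $x,y$. Then $S$ is given
in $\P^3$ by $f+xg=0$, where $g=c_1+\lambda c_2$. A smooth point of $X$ is singular on $S$ only
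if it is a zero of $g$ moving along a multiple component $\Gamma_i$. Such a zero is simple,
and the local equation is $s^{h_i}+xg=0$. On a non-special line the cubics $c_1,c_2$ have
at most two common zeros, so $g$ has a moving zero.

At a node with $\mu=2$ the plane $\Pi$ is not contained in the tangent cone, so $S$ has a
point of type $A_1$. If $\mu\ge3$, the linear parts of $c_1|_\Pi$ and $c_2|_\Pi$ are
independent. So the curve $g=0$ in $\Pi$ is transversal to the tangent cone of $f$, and
the point is of type $A_{\mu-1}$.

In all cases, after one blow-up the strict transform of $\Gamma_i$ lies in the smooth locus
and meets only $e_{\mu-1}$, with multiplicity $\mult(\Gamma_i)$. This gives~(2). It also shows
that the local intersection number of $\Gamma_i$ and $\Gamma_j$ on $S$ is less than that on
$\Pi$ by $\mult(\Gamma_i)\mult(\Gamma_j)/\mu$. At smooth points of $S$ the two numbers
coincide, and~(3) follows.
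\end{proof}

\begin{lemma}\label{lemma:coefficients}
On the minimal resolution $\tilde S$ of $S$, let $\Omega$ be the pull-back of $X\cap\Pi$.
Then the fixed part of $D|_{\tilde S}$ is at most $\Omega$.
\end{lemma}
\begin{proof}
The fixed part is supported on $\Omega$. Take a log resolution $\hat X$ of both $\M$ and the
pencil. The strict transform $\hat S$ of $S$ is transversal to the exceptional divisors, and
$K_{\hat S}=\sum(a(v)-v(S))E_v|_{\hat S}$. A component $C$ of $\Omega$ is a component of a
unique $E_v|_{\hat S}$, and it does not appear in $K_{\hat S}$. Hence $a(v)=v(S)$, which is the
coefficient of $C$ in $\Omega$. The coefficient of $C$ in $D|_{\tilde S}$ is $v(D)\le a(v)$.
\end{proof}

\section{Examples of elliptic fibrations}\label{section:examples}

\begin{example}\label{example:projection}
Let $L$ be a line that lies on $X$ or passes through two nodes. The projection from $L$
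is an elliptic fibration. Its fibers are plane cubics in the first case. If
$L\not\subset X$, they are plane quartics with two double points. For a general plane
$\Pi\supset L$ it has the form $\rho_{\Pi,\Theta}$, where $\Theta$ is the fiber contained in $\Pi$.
\end{example}

\begin{example}\label{example:four}
Let
$$F=qq'+x^2a+xyb+y^2c,$$
where $q,q',a,b,c$ are general quadratic forms. By Bertini's theorem and a check along
$\Pi=\{x=y=0\}$, the only singularities of $X$ are the four nodes $x=y=q=q'=0$. So $X$ is
factorial, as is any nodal quartic with at most eight nodes (see~\cite{Ch06}). The conic
$q=0$ in $\Pi$ and the four exceptional curves form a Kodaira divisor of type $D_4^{(1)}$.
The corresponding fibration is $(x:y:q')\colon X\dasharrow\P(1,1,2)$. Its fibers are the
elliptic quartic curves
\begin{equation}\label{eq:fiber}
x=\lambda y,\qquad q'=\mu y^2,\qquad \mu q+\lambda^2a+\lambda b+c=0.
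\end{equation}
\end{example}

\begin{proof}[Proof of Proposition~\ref{proposition:new}]
Consider the curve~\eqref{eq:fiber} over $\C(\lambda,\mu)$. Its section by $y=0$ is given on the
conic $x=y=q'=0$ by an equation that is linear in $\mu$ with coprime coefficients. So this
section is one closed point of degree $4$. Any other closed point comes from a prime divisor on
$X$, which is cut out by a hypersurface. Hence all closed points have degree divisible by $4$.
On the other hand, the generic fiber of a projection from Example~\ref{example:projection}
carries a divisor of degree $3$ or $2$. A projection from any other line has fibers of genus at
least two.
\end{proof}

\begin{example}
Replace $qq'$ in Example~\ref{example:four} by a product of four general linear forms. Then $X$
has six nodes and is factorial. The dual graph of $\Omega_\Pi$ is the complete graph on four
vertices with each edge subdivided. Deleting the three nodes of a triangle leaves $E_6^{(1)}$.
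Deleting a line and a node outside it leaves $E_7^{(1)}$. The fibers of these two fibrations have
degrees $6$ and $8$.
\end{example}

\section{Centers contained in a plane}\label{section:plane}

In sections~\ref{section:plane}--\ref{section:special} we assume that \emph{$\rho$ is not planar}.
So a general hyperplane section through any plane or any line is horizontal.

Let $X\cap\Pi=\sum h_i\Gamma_i$. Let $b_i$ be the number of crepant valuations centered at $\Gamma_i$
that lie in $\Pi$. At a general point of $\Gamma_i$ take local coordinates on $X$ in which
$\Gamma_i=\{x=s=0\}$ and the ideal of $\Pi$ is $(x,s^{h_i})$. These valuations are then monomial,
with $v_j(s)=1$ and $v_j(x)=j$, so $b_i\le h_i$. We call $\Gamma_i$ \emph{marked} if $b_i=h_i$, or if
$b_i\ge1$ and $\Gamma_i$ is a non-special line.

\begin{lemma}\label{lemma:plane}
None of the following can occur.
\begin{itemize}
\item[(a)] The sum of $b_i\deg\Gamma_i$ over the marked components is at least $2$.
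\item[(b)] The plane $\Pi$ contains a marked line and a crepant node outside this line.
\item[(c)] The plane $\Pi$ contains three non-collinear crepant nodes, pairwise joined by lines
on $X$.
\item[(d)] The plane $\Pi$ lies in the tangent cone at a crepant node $P$, and on the blow-up of $P$
the strict transform of $D$ has multiplicity $1$ along the corresponding ruling of the exceptional
quadric.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S$ be a general hyperplane section through $\Pi$. Put $Z_i=h_i\Gamma_i$ and $d_i=\deg Z_i$. Write
$D|_S=A+\sum(1-\xi_i)Z_i$ with $A$ mobile. Then $A\equiv\sum\xi_iZ_i$, and $\xi_i\ge0$ by
Lemma~\ref{lemma:coefficients}. Since $Z_i\cdot\sum_jZ_j=d_i$, we have
$$A^2=\sum d_i\xi_i^2-\sum_{i<j}(Z_i\cdot Z_j)(\xi_i-\xi_j)^2.$$
Let $\eta_1,\ldots,\eta_4$ be the list in which each $\xi_i$ is repeated $d_i$ times.
Lemma~\ref{lemma:section}(3) gives
\begin{equation}\label{eq:Q}
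A^2\le Q(\eta)=\tfrac12(\eta_1+\eta_2+\eta_3+\eta_4)^2-\sum\eta_k^2.
\end{equation}

Consider a singular point of $S$ of type $A_{\mu-1}$, and put
$\sigma=\sum\xi_ih_i\mult(\Gamma_i)$. This is a sum of $\mu$ distinct entries of the list. Suppose that
$D|_S$ has coefficient at least $j$ along $e_j$. By Lemma~\ref{lemma:section}(2) the pull-back of $A$
has coefficient at least $j\sigma/\mu$ along $e_j$. So the loss at this point is
\begin{equation}\label{eq:loss}
\frac{j\sigma^2}{\mu(\mu-j)}.
\end{equation}
This applies with $j=1$ at a crepant node. In case~(d) it applies with $j=2$, because the center
of $e_2$ on the blow-up of $P$ is contained in the ruling. It also applies with $j=b_i$ at a moving
point on $\Gamma_i$ when $0<b_i<h_i$, because $s$ and $x$ have orders $1$ and $j$ along $e_j$.

If $b_i=h_i$, then $\xi_i=0$. If $\Gamma_i$ is a marked line with $b_i<h_i$, it contains a moving point.
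Replace its $h_i$ entries in the list by $b_i$ zeros and $h_i-b_i$ equal entries with the same total.
This decreases $Q$ exactly by the loss~\eqref{eq:loss} at the moving point. Make these replacements in
cases~(a) and~(b). By Lemma~\ref{lemma:test} it is enough to show that $Q$ minus the remaining losses is
non-positive. Put $\Sigma=\eta_1+\eta_2+\eta_3$.

(a) Two entries vanish, so $Q\le0$.

(b) We may assume that $\eta_4=0$. At the node we have $\mu=2$ or $\mu=3$. Correspondingly,
$$Q-\tfrac12(\eta_1+\eta_2)^2\le-\tfrac12(\eta_1+\eta_2-\eta_3)^2
\qquad\text{or}\qquad Q-\tfrac16\Sigma^2\le0.$$

(c) Let $X\cap\Pi=L_1+L_2+L_3+L_4$, where $L_1,L_2,L_3$ are the sides of the triangle. If $L_4$ contains
no vertex, then
$$Q-\tfrac12\sum_{i<j\le3}(\eta_i+\eta_j)^2\le-\tfrac12(\Sigma-\eta_4)^2.$$
If $L_4$ contains only the vertex $L_2\cap L_3$, put $\tau=\eta_2+\eta_3$. Then
\begin{multline*}
Q-\tfrac16(\tau+\eta_4)^2-\tfrac12(\eta_1+\eta_2)^2-\tfrac12(\eta_1+\eta_3)^2\\
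\le-\tfrac32\eta_1^2-\tfrac5{12}\tau^2-\tfrac23\eta_4^2+\eta_1\eta_4+\tfrac23\tau\eta_4\le0.
\end{multline*}
If $L_4=L_3$, then $\eta_4=\eta_3$. With $\tau=\eta_1+\eta_2$ we get
$$Q-\tfrac12\tau^2-\tfrac16(\eta_1+2\eta_3)^2-\tfrac16(\eta_2+2\eta_3)^2
\le-\tfrac7{12}\tau^2+\tfrac43\tau\eta_3-\tfrac43\eta_3^2\le0.$$

(d) If $\mu=3$, then $Q-\frac23\Sigma^2\le-\frac12(\Sigma-\eta_4)^2$. If $\mu=4$, then
$Q-\frac14(\Sigma+\eta_4)^2\le0$.
\end{proof}

\section{Nodes and lines}\label{section:nodes}

Let $P$ be a node. Denote by $X_P$ its blow-up, by $E\simeq\P^1\times\P^1$ the exceptional divisor, and by
$D_P$ the strict transform of $D$. A general hyperplane section through a line $L\subset X$ is smooth along
$L$, except for points of type $A_1$ at the nodes.

\begin{lemma}\label{lemma:node}
Let $P$ be a crepant node.
\begin{enumerate}
\item If $D_P$ has multiplicity $1$ along a curve $\Gamma\subset X_P$, then $(H-E)\cdot\Gamma\le1$.
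\item If $P'$ is another crepant node, then the line $PP'$ lies on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The divisor $H-E$ is free. It has degree $2$ on the cycle $D_P^2$ and positive degree on a general fiber.
This gives~(1). If the line $PP'$ is not on $X$, restrict $D$ to a general hyperplane section through it. The
restriction is mobile, its square is $4$, and the loss at each of the two nodes is $2$. This contradicts
Lemma~\ref{lemma:test}.
\end{proof}

\begin{lemma}\label{lemma:only}
A crepant valuation centered at a node $P$ is $\ord_P$.
\end{lemma}
\begin{proof}
Let $v\neq\ord_P$ be such a valuation, and put $m=\ord_PD\le1$. We start as in~\cite[Theorem~3.10]{Co00}. The
divisor $\Delta=D_P|_E$ has type $(m,m)$. Write $\Delta=c\ell+\Delta'$, where $\ell$ is a ruling not contained
in $\Delta'$. Then $c\le1$ and $\Delta'\cdot\ell\le1$, so the pair $(E,\ell+\Delta')$ is log canonical near
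$\ell$. It follows that $(E,\Delta)$ is log canonical, and that a point can be a log canonical center of it
only if both rulings through this point have coefficient $1$.

By inversion of adjunction~\cite{Ka07} the pair $(X_P,D_P+E)$ is log canonical near $E$. The discrepancy of
$v$ with respect to it is $-(2-m)v(E)$. Hence $m=1$ and $v(E)=1$, and $v$ is crepant for $(X_P,D_P)$. If the
center of $v$ on $X_P$ is a curve, it is a ruling by Lemma~\ref{lemma:node}(1), contrary to
Lemma~\ref{lemma:plane}(d). So the center is a point $p\in E$.

Extract all crepant valuations centered at $p$ (see~\cite[Corollary~1.4.3]{BCHM}). The resulting variety is
terminal, since every other valuation over $p$ has positive discrepancy for the pair. Its minimal model
program over $X_P$ ends with a divisorial contraction to $p$. By~\cite{Ka01} this is a weighted blow-up with
weights $(1,a,b)$, where $a\le b$ are coprime. We may assume that $v$ is its valuation. Thus $v(D_P)=a+b$.

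Suppose first that $a=b=1$. Let $L$ be the line through $P$ with direction $p$, and $T\subset X_P$ the strict
transform of a general hyperplane section through $L$. Put $\gamma=\mult_LD$, and $\gamma=0$ if
$L\not\subset X$. In the former case $L$ contains at most two more nodes, so $L^2\le-1$ on $T$. Hence the mobile
part $A=D_P|_T-\gamma L$ satisfies $A^2\le2-\gamma^2$ and $\mult_pA\ge2-\gamma$. Since
$$2-\gamma^2-(2-\gamma)^2=-2(1-\gamma)^2,$$
this contradicts Lemma~\ref{lemma:test}.

Now let $a<b$. Identify the germ of $X$ with the cone over $\P^1\times\P^1$, with coordinates $z$, $zx$, $zy$,
$zxy$. Then $x,y,z$ are coordinates at $p$, and $E=\{z=0\}$. Since $v(z)=1$, we can use $z$ as the coordinate of
weight $1$. The induced weighted order of $\Delta$ on $E$ is at least $a+b$, so $p$ is a log canonical center of
$(E,\Delta)$. Hence $\Delta=\{xy=0\}$. After swapping $x$ and $y$ if necessary, the coordinates of weights $a$ and
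$b$ can therefore be chosen congruent to $x$ and $y$ modulo $z$.

Let $z^ng$ be a local equation of a general member of $\M$. The coefficient of $z^i$ in $g$ has degree at most
$n+i$ in $x$. Let $\nu$ be the multiplicity of $g$ along the ruling $\ell=\{y=z=0\}$, and let
$z^\nu G(x,y/z)$ be the leading form of $g$ along $\ell$. The polynomial $G(x,\tau)$ has degree at most $\nu$ in
$\tau$ and total degree at most $n+\nu$.

The coordinate of weight $b$ equals $y-z\varphi(x)$ up to terms of order $2$ along $\ell$. Since
$v(g)\ge n(a+b)$, the order of $G$ with respect to the weights $a$ and $b-1$ of $x$ and $\tau-\varphi(x)$ is at
least $n(a+b)-\nu$. Write $G=x^rG_1$, where $x$ does not divide $G_1$. Let $m_1$ be the multiplicity of $G_1$ at
$(0,\varphi(0))$. Then $m_1\le\nu$ and $r+m_1\le n+\nu$. As $a\le b-1$, we obtain
$$n(a+b)-\nu\le ar+(b-1)m_1\le an+(b-1)\nu.$$
Thus $\nu\ge n$, contrary to Lemma~\ref{lemma:plane}(d).
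\end{proof}

Let $L$ be a crepant line. We call a crepant valuation \emph{transverse to $L$} in two cases. Either it is
$\ord_\Gamma$ for a curve $\Gamma$ not coplanar with $L$, or it is the valuation $v_2$ over $L$ and lies in no plane.
Each of them defines a non-constant map from a curve to the plane $\P^2$ of planes containing $L$. Its
\emph{degree} is the degree of the pull-back of a line under this map.

\begin{lemma}\label{lemma:line}
If a crepant valuation is transverse to a crepant line $L$, then $L$ is special and the valuation has degree $1$.
If $L$ is not special, then $b(L)=1$.
\end{lemma}
\begin{proof}
Let $T$ be the minimal resolution of a general hyperplane section through $L$, and let $e_1,\ldots,e_k$ be the
exceptional curves over the nodes on $L$. Write $D|_T=L+\sum m_ie_i+A$ with $A$ mobile. The class
$\Phi=H-L-\sum e_i$ satisfies $\Phi^2=0$ and $\Phi\cdot e_i=1$. Since $A\equiv\Phi+\sum(1-m_i)e_i$, we get
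$$A^2=\sum2m_i(1-m_i)\le k/2.$$
A transverse valuation of degree $d$ gives $d$ points where $A$ has multiplicity at least $1$. These are the points
of $T\cap\Gamma$ outside $L$, or the points of $L$ where $T$ is tangent to the field of planes. By
Lemma~\ref{lemma:test} we have $d<k/2$, so $k=3$ and $d=1$. If $L$ is not special and $b(L)\ge2$, then $v_2$ lies in
a plane, contrary to Lemma~\ref{lemma:plane}(a).
\end{proof}

\section{Twisted cubics}\label{section:cubic}

\begin{proposition}\label{proposition:cubic}
A twisted cubic is not crepant.
\end{proposition}
\begin{proof}
Suppose that a twisted cubic $\Gamma$ is crepant. Let $k$ be the number of nodes on it, and $\{y=0\}$ its linear span.
A general quadric section through $\Gamma$ has points of type $A_1$ at these nodes and is smooth elsewhere.
By~\eqref{eq:adjunction} we have $(H-\Gamma)^2=k/2-3$ on it. So $k\ge7$ by Lemma~\ref{lemma:test}. Also
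$\ord_\Gamma y=1$, since the intersection of $D$ with $\{y=0\}$ has degree $4$.

\smallskip
\emph{Step 1: a pencil of quadrics.}
Write $F=yc+G$, where $G$ does not involve $y$. The conormal bundle of $\Gamma\simeq\P^1$ in $\P^3$ is
$\O(-5)\otimes\C^2$. So $dG|_\Gamma$ is a non-zero section of $\O(7)\otimes\C^2$ that vanishes at the nodes. Hence
$k=7$, and
$$dG=g_7\,\epsilon,\qquad c|_\Gamma=g_7c_2,$$
where $\epsilon\in\C^2$, and $g_7$, $c_2$ are binary forms of degrees $7$ and $2$.

The quadrics through $\Gamma$ form a three-dimensional subspace of the four-dimensional space
$H^0(\O(1))\otimes\C^2$. So one of them, say $Q_0$, has $dQ_0=g_1\epsilon$ for a linear binary form $g_1$. It is a cone
of rank $3$ whose vertex is the zero $p\in\Gamma$ of $g_1$. Choose a linear form $l$ with $l|_\Gamma=g_1c_2$. Then
$Q=Q_0+yl$ satisfies $\ord_\Gamma Q\ge2$ on $X$. The quadric $Q$ is singular at $p$. At the other points of $\Gamma$ it
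is smooth, with tangent hyperplane different from $\{y=0\}$. The surface $G=0$ is tangent to the cone along $\Gamma$, so
it cuts on the cone a cycle $2\Gamma+R$ with $\deg R=2$. The curve $R$ is a smooth conic not containing $p$, or a sum of
two rulings.

\smallskip
\emph{Step 2: the base locus.}
Let $Y\to X$ be the blow-up of the symbolic powers of the ideal of $\Gamma$, with exceptional divisor $E$. Over smooth
points of $X$ it is the usual blow-up. At a node choose coordinates with $X=\{z_1z_2=z_0z_3\}$ and
$\Gamma=\{z_1=z_2=z_3=0\}$. There it is the blow-up with weights $(1,1,2)$ of $z_1,z_2,z_3$. The fiber over the node is
$\{z_1z_2=0\}\subset\P(1,1,2)$, and its two components correspond to the two planes of the tangent cone that are
tangent to $\Gamma$.

Let $T\sim H-E$ and $\Sigma\sim2H-2E$ be the strict transforms of $\{y=0\}$ and of a general member of the pencil
$\langle Q,y^2\rangle$. We claim that the only curves in $T\cap\Sigma$ are the components of the strict transform
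of $R$. No curve in $T\cap\Sigma$ dominates $\Gamma$, because $\Gamma$ has multiplicity exactly $2$ in $2\Gamma+R$. It
remains to exclude components of fibers.
\begin{itemize}
\item At a smooth point of $X$ other than $p$, the variety $X$ is tangent to $Q$, hence not to $\{y=0\}$. So $T$ does
not contain the fiber.
\item At a node other than $p$, the quadric $Q$ has a non-zero term $z_3$. So $\Sigma$ contains no component of the
fiber.
\item If $p$ is a smooth point of $X$, the fiber lies in $T\cap\Sigma$ only if $\{y=0\}$ is the tangent hyperplane and
the quadratic part of $Q$ vanishes on it. This is false, since $Q_0\neq0$.
\item If $p$ is a node, a component lies in $T\cap\Sigma$ only if the corresponding plane is contained in
$\{y=Q=0\}$. This is false, since $Q_0$ has rank $3$.
\end{itemize}

\smallskip
\emph{Step 3: negativity.}
Let $R_i$ be a component of $R$. At a smooth point of $X$, the local contribution to $E\cdot R_i$ is the length of
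$R_i\cap\Gamma$. At a node it is the minimum of $\ord z_1$, $\ord z_2$ and $\frac12\ord z_3$ on $R_i$. At a node other
than $p$ this is again the length, because $Q$ vanishes on $R_i$. At $p$ it is at least $1/2$, and at least $3/2$ if
$R_i$ is tangent to $\Gamma$ there.

A smooth conic $R$ meets $\Gamma$ in a scheme of length $3$. A ruling meets $\Gamma$ at $p$ and at one more, possibly
infinitely near, point. In all cases $E\cdot R_i>\deg R_i$, that is, $T\cdot R_i<0$.

Thus the restriction of $T$ to the normalization of $\Sigma$ has negative degree on each of its components. So its
support is negative definite. If $g$ is an equation of a member of $\M$, then $g/y^n$ has poles on $Y$ only along $T$.
Its restriction to $\Sigma$ is therefore constant. Hence $\rho$ is constant on a general member of a pencil, which is
impossible as $\dim B=2$.
\end{proof}

\section{Lines with three nodes}\label{section:special}

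In this section $L$ is a special crepant line, and we use the notation of~\eqref{eq:special}. We first treat curves not
coplanar with $L$, and then valuations infinitely near to $L$.

\begin{lemma}\label{lemma:inT}
A crepant curve contained in $T_L$ is coplanar with $L$.
\end{lemma}
\begin{proof}
A general plane $\Pi$ with $L\subset\Pi\subset T_L$ cuts on $X$ a cycle $2L+C$, where $C$ is a conic avoiding the nodes
on $L$. These conics sweep out a surface, so no component of $C$ is in the base locus of $\M$. The points of $C\cap L$
contribute at least $2$ to $D\cdot C=2$. Hence $C$ meets no crepant curve outside $L$.
\end{proof}

\begin{lemma}\label{lemma:skew}
No crepant line is skew to $L$.
\end{lemma}
\begin{proof}
Let $L'$ be such a line. It is special by Lemma~\ref{lemma:line}. By Lemma~\ref{lemma:inT} we can choose the
coordinates so that
$$L=\{x=y=t=0\},\quad L'=\{w=y=u=0\},\quad T_L=\{t=0\},\quad T_{L'}=\{u=0\}.$$
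Every monomial $t^ax^by^eu^cw^d$ of $F$ then satisfies $2a+b+e\ge2$ and $2c+d+e\ge2$. Take a general $\mu\in\C$. The
substitution
$$(t,u,y,x,w)=(s_0^2,\ s_1^2,\ \mu s_0s_1,\ s_0z_0,\ s_1z_1)$$
maps $\P^3$ birationally onto the quadric $y^2=\mu^2tu$, and turns $F$ into $s_0^2s_1^2F_\mu$ with $\deg F_\mu=4$. The
quartic surface $\Sigma=\{F_\mu=0\}$ is birational to a general member of the pencil $\langle y^2,tu\rangle$ on $X$. It is
smooth where $s_0s_1\neq0$.

Let $\Lambda$ be the line $s_0=s_1=0$. The section of $\Sigma$ by the plane $s_0=0$ is
$$s_1c_0(s_1,z_1)+q(z_0,\mu s_1;s_1,z_1)=0.$$
Since $q$ is non-degenerate at the zeros of $c_0$, its components other than $\Lambda$ are reduced and dominate $L$. The
same holds for $s_1=0$ and $L'$. Hence, for an equation $g$ of a member of $\M$, the function $g/y^n$ on $\Sigma$ has poles
only along $\Lambda$. We will show that it is constant, which gives a contradiction as in
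Proposition~\ref{proposition:cubic}.

If $\Lambda\not\subset\Sigma$, then $\Sigma$ is normal and there is nothing to prove. Otherwise $F$ does not contain
$x^2w^2$. Let $A_1,A_2,A_3$ be the coefficients of $ux^3,\ yx^2w,\ txw^2$ in $F$, and let $B_1,B_2,B_3$ be those of
$tw^3,\ yxw^2,\ ux^2w$. The part of $F_\mu$ that is linear in $s_0,s_1$ equals
$$s_0(A_1z_0^3+\mu A_2z_0^2z_1+A_3z_0z_1^2)+s_1(B_3z_0^2z_1+\mu B_2z_0z_1^2+B_1z_1^3).$$
If $A_1=0$, then the point $L'\cap T_L$ is singular on $X$, and $A_2\neq0$ because it is a node. Similarly, $B_1=0$
implies $B_2\neq0$. So the two cubic forms are non-zero. They could be proportional only if $A_1=B_1=0$ and
$\mu^2A_2B_2=A_3B_3$, which fails for general $\mu$.

In particular, $\Sigma$ is generically smooth along $\Lambda$, and hence normal. A general plane through $\Lambda$ cuts on
$\Sigma$ a cycle $\Lambda+C$. The cubic $C$ meets $\Lambda$ in a divisor of degree $3$ that has at least one moving point.
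Each moving point contributes $1$ to $C\cdot\Lambda$, and each fixed point contributes a positive amount. So
$\Lambda^2=1-C\cdot\Lambda<0$, and $g/y^n$ is constant.
\end{proof}

\begin{lemma}\label{lemma:conic}
Every crepant curve is coplanar with $L$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lemma:centers}, \ref{lemma:inT} and~\ref{lemma:skew} it remains to exclude a crepant conic $\Gamma$ that is
neither coplanar with $L$ nor contained in $T_L$.

Put $U=tu$ and $W=tw$. Then $t^2F$ is a form $G(x,y,t,U,W)$ of weighted degree $6$. Let
$Z=\{G=0\}\subset\P(1,1,1,2,2)$. The birational map $X\dasharrow Z$ is an isomorphism where $t\neq0$. The divisor $t=0$ on
$Z$ is given by
$$c_0(U,W)+q(x,y;U,W)=0.$$
It is reduced and irreducible, and its valuation is $\ord_L$. It is smooth outside the loci $U=W=0$ and $x=y=0$. Indeed, at
a singular point Euler's relation in $U,W$ gives $c_0=q=0$, while $q$ is non-degenerate at the zeros of $c_0$. Thus $Z$ is
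normal, and $\M$ becomes a mobile subsystem of $|nN|$, where $N=\O_Z(1)=-K_Z$ and $N^3=3/2$. Hence the image of $\Gamma$,
which we still denote by $\Gamma$, satisfies $N\cdot\Gamma<3/2$.

The number $N\cdot\Gamma$ is a half-integer. It is at least the degree of $\Gamma$ under the projection $(x:y:t)$, with
equality only if $\Gamma$ avoids $x=y=t=0$. So after a change of $x,y$ we have
$$\Gamma=\{y=0,\ U=\alpha(x,t),\ W=\beta(x,t)\}$$
for quadratic forms $\alpha$ and $\beta$. They are not both divisible by $t$, since $\Gamma$ is not a line on $X$. Therefore
the only singular points of $Z$ on $\Gamma$ are nodes. Let $k$ be their number.

The subsystem of $|2N|$ spanned by $U-\alpha$, $W-\beta$, $yx$, $y^2$, $yt$ cuts out $\Gamma$ and defines a birational map. On its
general member, \eqref{eq:adjunction} gives
$$(N-\Gamma)^2=3-2+(-3+k/2)=k/2-2.$$
So $k\ge5$ by Lemma~\ref{lemma:test}. The derivatives $G_U$ and $G_W$ restrict to quartic forms on $\Gamma$, so they vanish on
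it. This means that $\ord_\Gamma y\ge2$. On $X$, the intersection of $D$ with $\{y=0\}$ then contains $2\Gamma+L$, which has
degree $5$. This is a contradiction.
\end{proof}

In the next two lemmas we use a general member $S$ of a system of quadric sections with base locus $L$. The system contains
$t$ times any linear form, so $S$ is horizontal. On $S$ we have $H^2=8$ and $L^2=-3+\sum\theta$.

Suppose that the quadric is smooth at a node $P\in L$ and is not tangent to $T_L$ there. Use its equation to eliminate one of
$x,y$, say $y$. Then $S$ is given near $P$ by
\begin{equation}\label{eq:local}
t\tilde c+x^2r(x,\tilde c)=0,
\end{equation}
where $\tilde c$ restricts to a parameter on $L$. If $x^2r(x,0)$ has order $\mu$, then $P$ is of type $A_{\mu-1}$ and $L$ meets
an end of the chain. So $\theta=1-1/\mu$.

\begin{lemma}\label{lemma:ribbon}
If $b(L)\ge2$, then $v_2$ lies in a plane.
\end{lemma}
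\begin{proof}
Otherwise $v_2$ has degree $1$ by Lemma~\ref{lemma:line}, so we may assume that $v_2(ux+wy)=2$. Let $S$ be cut out by
$$ux+wy+m(x,y)+tl,$$
where $m$ is a general quadratic form and $l$ is a general linear form. Then $D|_S=2L+A$ with $A$ mobile, and the only singular
points of $S$ are the three nodes on $L$.

At a node with, say, $w\neq0$, we have $\mu=2$ in~\eqref{eq:local} unless $q(1,-u/w;u,w)=0$. In the latter case
$\partial q/\partial y\neq0$ at this point, by non-degeneracy. Then the coefficient of $x^3$ depends non-trivially on $m$, so
$\mu=3$. Thus $L^2\le-1$ and $A^2=4+4L^2\le0$, contrary to Lemma~\ref{lemma:test}.
\end{proof}

\begin{lemma}\label{lemma:chain}
Every crepant valuation $v_j$ centered at $L$ satisfies $v_j(t)>j$.
\end{lemma}
\begin{proof}
This is clear for $j=1$, so let $b(L)\ge2$. By Lemma~\ref{lemma:ribbon} we may assume that $v_2$ lies in $\Pi=\{y=t=0\}$. Let $h\ge2$
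be the multiplicity of $L$ in $X\cap\Pi$. Lemma~\ref{lemma:plane}(a) excludes $h=2$. Hence
$$F=tc+\alpha xy+\beta y^2+\gamma x^3,$$
and $\alpha\neq0$ at the nodes on $L$. If the whole chain lies in $\Pi$, then $b(L)<h$ by Lemma~\ref{lemma:plane}(a). In this case
$v_j(t)\ge\min(j+1,h)>j$, as required.

It remains to exclude a crepant valuation $v_3$ that does not lie in $\Pi$. Since $v_3(t)\ge3$, it is given by
$v_3(y-\varphi x^2)=3$, where $\varphi\neq0$ is a rational section of $\O_L(-1)$. Let $d\ge1$ be the degree of its divisor of poles.
Let $S$ be cut out by
$$l(u,w)\,y-x^2+y\,m(x,y)+tl',$$
where $m$ and $l'$ are general linear forms. We take $l$ general if $d\ge2$, and $l=1/\varphi$ if $d=1$. The singular points of $S$ are
the nodes on $L$ and the zero of $l$. They are of the following types.
\begin{itemize}
\item If the zero of $l$ is not a node, it is of type $A_1$, and $\theta=1/2$.
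\item At a node with $l\neq0$ the coefficient of $x^3$ in~\eqref{eq:local} is $\alpha/l+\gamma$. The coefficient of $x^4$ depends
non-trivially on $m$. So $\theta\le3/4$, and $\theta=2/3$ if $l$ is general.
\item At a node with $l=0$, use $l$ as a parameter on $L$ and eliminate $t$. Then $S$ is given by $y\xi+x^2\zeta=0$, where
$$\xi=\alpha x+\beta y-c(l+m)/l',\qquad \zeta=c/l'+\gamma x.$$
On the curve $y=\xi=0$ the functions $x$ and $\zeta$ have orders $2$ and $1$. So the point is of type $A_4$. Since $\xi|_L$ has order $2$,
the line $L$ meets one of the two middle curves of the chain, and $\theta=6/5$.
\end{itemize}

If $d\ge2$, then $D|_S=2L+A$ and $L^2=-1/2$, so $A^2=2$. But $A$ has multiplicity at least $1$ at each of the $d$ points where
$\varphi=1/l$. This contradicts Lemma~\ref{lemma:test}.

If $d=1$, then $D|_S=3L+A$, and $\sum\theta$ is at most $\frac12+\frac94$ or $\frac65+\frac32$. So $L^2\le-1/4$ and
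$A^2=2+9L^2<0$, which is again a contradiction.
\end{proof}

\begin{proposition}\label{proposition:special}
No horizontal valuation is centered at a special line.
\end{proposition}
\begin{proof}
Let $L$ be any special crepant line. We first show that all crepant nodes and curves are contained in $T_L$. Suppose that one of them is
not. By Lemma~\ref{lemma:conic} it spans with $L$ a plane $\Pi\not\subset T_L$. The line $L$ is a reduced, hence marked, component of
$X\cap\Pi$. Lemma~\ref{lemma:plane}(a),(b) leaves only one possibility: the second center is a special line $L'$ that is a multiple
component of $X\cap\Pi$.

If $L\cap L'$ is a smooth point of $X$, the tangent hyperplane at this point is $T_L$, and it contains $\Pi$. If it is a node, then
$X\cap\Pi$ has multiplicity at least $3$ there, so $\Pi$ lies in the tangent cone. Since $T_L$ is tangent to this cone along $L$, we again
get $\Pi\subset T_L$. This is a contradiction.

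Now choose a special crepant line $L$ with $b(L)$ maximal. By Lemmas~\ref{lemma:centers} and~\ref{lemma:line}, every other crepant curve
has $b=1$. Together with Lemmas~\ref{lemma:only} and~\ref{lemma:chain} this gives $v(t)\ge a(v)$ for all crepant $v$, with strict
inequality for those centered at $L$. By Lemma~\ref{lemma:horizontal} the latter are not horizontal.

Therefore all horizontal valuations have the form $\ord_P$ or $\ord_\Gamma$. If $L'$ is another special crepant line, their centers are
contained in $T_{L'}$. Since $\ord_{L'}T_{L'}=2$, Lemma~\ref{lemma:horizontal} shows that $\ord_{L'}$ is not horizontal either.
\end{proof}

\section{Classification of elliptic fibrations}\label{section:proof}

\begin{proposition}\label{proposition:planar}
If the pair $(X,D)$ is canonical, then $\rho$ is planar.
\end{proposition}
\begin{proof}
Suppose that it is not, so that the results of sections~\ref{section:plane}--\ref{section:special} apply. By
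Lemmas~\ref{lemma:centers}, \ref{lemma:only} and~\ref{lemma:line} and Propositions~\ref{proposition:cubic}
and~\ref{proposition:special}, every horizontal valuation is $\ord_P$ for a node $P$, or $\ord_\Gamma$ for a non-special line, a conic or
a plane cubic $\Gamma$. We show that their centers are coplanar, which contradicts Lemma~\ref{lemma:horizontal}.

Suppose that one of the centers is a line $L$. Any other curve among the centers is coplanar with $L$ by Lemma~\ref{lemma:line}. Both
curves would be marked in their common plane, contrary to Lemma~\ref{lemma:plane}(a). All nodes among the centers lie on $L$ by
Lemma~\ref{lemma:plane}(b). So all centers are contained in $L$.

Suppose that no center is a line, but one of them is a conic or a plane cubic $\Gamma$. It is the only curve among the centers by
Lemma~\ref{lemma:centers}. Every crepant node lies on $\Gamma$ by Lemma~\ref{lemma:node}(1).

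Finally, suppose that all centers are nodes. Then they are collinear by Lemmas~\ref{lemma:node}(2) and~\ref{lemma:plane}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:canonical} and Proposition~\ref{proposition:planar} we may assume that $(X,D)$ is canonical and that a general
hyperplane section through some plane $\Pi$ is vertical. The fibers of $\rho$ then form a pencil of curves of geometric genus one on the
K3 surface $S_\Pi$, defined over $\C(\lambda)$. On a resolution of the base points of this pencil the canonical class has degree $0$ on a
general fiber. So there are no base points, and we get an elliptic fibration of $S_\Pi$.

The mobile part $A$ of $D|_{S_\Pi}$ is a positive multiple of a fiber. By Lemma~\ref{lemma:coefficients} it is numerically equivalent to
an effective $\mathbb{Q}$-divisor $A'$ supported on $\Omega_\Pi$, namely to $\Omega_\Pi$ minus the fixed part. Since $A'\cdot A=0$, the
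divisor $A'$ is contained in fibers. Since $A'\neq0$ and $(A')^2=0$, Zariski's lemma shows that its support contains a whole fiber
$\Theta$. The class of $\Theta$ is Galois invariant. Thus $\Theta$ is a Kodaira divisor of $\Pi$, and $\rho=\rho_{\Pi,\Theta}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCHM}
C.\,Birkar, P.\,Cascini, C.\,Hacon, J.\,McKernan, \emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{Ch03}
I.\,Cheltsov, \emph{Anticanonical models of three-dimensional Fano varieties of degree~$4$}, Sb. Math. \textbf{194} (2003).

\bibitem{Ch05}
I.\,Cheltsov, \emph{Birationally rigid Fano varieties}, Russian Math. Surveys \textbf{60} (2005).

\bibitem{Ch06}
I.\,Cheltsov, \emph{Nonrational nodal quartic threefolds}, Pacific J. Math. \textbf{226} (2006).

\bibitem{Ch07}
I.\,Cheltsov, \emph{Elliptic structures on weighted three-dimensional Fano hypersurfaces}, arXiv:math/0509324.

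\bibitem{CP}
I.\,Cheltsov, J.\,Park, \emph{Sextic double solids}, arXiv:math/0404452.

\bibitem{Co95}
A.\,Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. \textbf{4} (1995).

\bibitem{Co00}
A.\,Corti, \emph{Singularities of linear systems and $3$-fold birational geometry}, in: Explicit birational geometry of $3$-folds,
London Math. Soc. Lecture Note Ser. \textbf{281} (2000).

\bibitem{Do}
I.\,Dolgachev, \emph{Rational surfaces with a pencil of elliptic curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{30} (1966).

\bibitem{Ka01}
M.\,Kawakita, \emph{Divisorial contractions in dimension three which contract divisors to smooth points}, Invent. Math.
\textbf{145} (2001).

\bibitem{Ka07}
M.\,Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007).

\bibitem{Me}
M.\,Mella, \emph{Birational geometry of quartic $3$-folds II: the importance of being $\mathbb{Q}$-factorial}, Math. Ann.
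\textbf{330} (2004).

\bibitem{Ry}
D.\,Ryder, \emph{Classification of elliptic and K3 fibrations birational to some $\mathbb{Q}$-Fano $3$-folds}, arXiv:math/0508467.

\bibitem{Sh}
C.\,Shramov, \emph{Birational automorphisms of nodal quartic threefolds}, arXiv:0803.4348.

\end{thebibliography}

\end{document}
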